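# Cusps, Splitting and Shocks of Pure-Quartic Optical Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the dispersionless limit of the defocusing pure-quartic nonlinear Schrödinger (PQNLS) equation in closed form, for symmetric unchirped pulses of any amplitude on a background. Unless the pulse overturns earlier, its peak intensity stays constant up to an explicit distance $z_*$, where a cusp forms. The cusp is not a shock: the solution continues past it, and we prove that the full PQNLS field converges strongly to this continuation. For Gaussian pulses rising at most 25% above the background, splitting begins exactly at $z_*$, and the first overturning occurs on the flanks between $1.04z_*$ and $3z_*$. These pulses therefore split before they form a shock.

---

When a nonlinear wave overturns in a weakly dispersive medium, it usually develops an expanding train of oscillations called a dispersive shock wave (DSW) [1,2]. Optical DSWs have been observed in photorefractive crystals [3] and in fibers [4].

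For quadratic dispersion, the stage preceding the shock is well understood. Smooth pulses have been solved by the hodograph method [5,6], using Ludford's multisheeted construction [7]. Singularities at vacuum points, where a few Taylor coefficients obey closed equations, were analyzed in [8,9].

Less is known for pure-quartic dispersion, which supports solitons [10] and, with gain, self-similar pulses [11]. Yeasmin, Chandramouli, Musslimani and Blanco-Redondo [12] recently studied its hydrodynamics. From a linearization and simulations of a Gaussian input, they concluded that a weak pulse breaks before it splits, and they attributed this to self-advection of the chirp. They left a fuller analysis open. We know of no earlier exact solution, breaking distance or convergence theorem for this problem.

In this paper, we obtain all three. The solution shows that "breaking" covers two separate events, loss of smoothness and shock formation. For the pulse of [12], no splitting occurs before the first event, in agreement with that work. The second event, however, comes strictly after splitting has begun.

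We consider a pulse of duration $1/\varepsilon$ and rescale time and distance by $\varepsilon$. The PQNLS equation of [12] becomes

$$
i\varepsilon\psi_z=\varepsilon^4\psi_{tttt}+|\psi|^2\psi,\qquad \psi(t,0)=\sqrt{I_0(t)}. \tag{1}
$$

Throughout, $I_0$ is even and real analytic, $I_0'<0$ for $t>0$, and $\kappa=-I_0''(0)>0$. The functions $I_0-1$, $I_0'$ and $I_0''$ decay exponentially. We write $R=\sqrt{I_0(0)}$ and $h=R-1$.

With $\psi=\sqrt I\,e^{i\phi/\varepsilon}$ and chirp $C=\phi_t$, the formal limit $\varepsilon\to0$ is [12]

$$
I_z+4(IC^3)_t=0,\qquad C_z+(I+C^4)_t=0, \tag{2}
$$

with $I=I_0$ and $C=0$ at $z=0$. The characteristic speeds $\lambda_\pm=4C^3\pm\sqrt{12I}\,C$ coincide when $C=0$. Strict hyperbolicity thus fails on the whole input line and on the axis $t=0$.

A first insight comes from the axis. For a smooth solution with $I$ even and $C$ odd, Eq. (2) gives $I(0,z)=R^2$. The slope $a=C_t(0,z)$ satisfies $a'=-I_{tt}$ and $(I_{tt})'=-24R^2a^3$, so $a''=24R^2a^3$. Define $S$ by $S'=\sqrt{1+S^4}$ and $S(0)=0$, and put $k=\sqrt{12}R\kappa$. Then $\sqrt{12}Ra=\sqrt k\,S(\sqrt k z)$, which diverges at

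$$
z_*=\frac K{\sqrt k}=\frac{K}{[12I_0(0)I_0''(0)^2]^{1/4}},\qquad K=\int_0^\infty\!\frac{du}{\sqrt{1+u^4}}\approx1.8541. \tag{3}
$$

This calculation does not show whether another singularity comes first, or what follows. For that we need the whole solution.

For $t\ge0$ and $C\ge0$, set

$$
\rho=\sqrt I,\qquad s=\tfrac{\sqrt3}{2}C^2,\qquad p=R-\rho-s,\qquad q=R-\rho+s .
$$

The Riemann invariant $p$ is constant along $dt/dz=\lambda_+$, and $q$ along $dt/dz=\lambda_-$. Interchanging dependent and independent variables in Eq. (2) gives

$$
t_I=4C^3z_I-z_C,\qquad t_C=4C^3z_C-12IC^2z_I, \tag{4}
$$

or equivalently $t_q=\lambda_+z_q$ and $t_p=\lambda_-z_p$. The compatibility condition is

$$
z_{ss}+\frac{z_s}{2s}=z_{\rho\rho}+\frac{3z_\rho}{\rho}. \tag{5}
$$

For a parameter $x\in[0,h)$, put

$$
r=R-x,\qquad W=(x-p)(q-x),\qquad \eta=\frac W{4r\rho},\qquad J=(R/\rho)^{3/2}.
$$

Factoring $J$ out of $z$ turns the operator in Eq. (5) into $\partial_s^2+(2s)^{-1}\partial_s-\partial_\rho^2+3/(4\rho^2)$. This maps $W^{-1/4}\eta^n$ to

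$$
\rho^{-2}W^{-1/4}\left[n(n-\tfrac14)\eta^{n-1}-(n+\tfrac32)(n-\tfrac12)\eta^n\right].
$$

Hence $JW^{-1/4}F(\eta)$ solves Eq. (5), where

$$
F(\eta)={}_2F_1(\tfrac32,-\tfrac12;\tfrac34;\eta)=1-\sum_{n\ge1}c_n\eta^n,\qquad 0<c_n\le1 .
$$

To encode the input, let $T(x)\ge0$ solve $I_0(T)=r^2$. With $I_0$ and its derivatives evaluated at $T(x)$, define

$$
g=\frac{2\sqrt{\kappa R}}{|I_0'|}\Big(\frac rR\Big)^{3/2},\qquad G=\sqrt x\,g,\qquad \chi=\frac{d}{dx}g^{-2}=\frac{R^2}{4\kappa}\,\frac{3I_0'^2-4I_0I_0''}{I_0^2}. \tag{6}
$$

The function $G$ is analytic on $[0,h)$, because $x$ is an analytic coordinate for $t^2$. Also $G(0)=\chi(0)=1$, $g$ is bounded below, and $\chi\to0$ as $x\to h$.

The solution consists of an outer sheet $z=Z$ and an inner sheet $z=\hat Z$ over the triangle $0\le p\le q<h$:

$$
Z=\frac{z_*J}{\sqrt2\,\pi}\int_p^q\frac{G(x)F(\eta)}{x^{1/2}W^{1/4}}\,dx, \tag{7}
$$

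$$
\hat Z=\frac{z_*J}{2\pi i}\oint\frac{G(x)F(\eta)\,dx}{x^{1/2}(x-p)^{1/4}(x-q)^{1/4}}=z_*J\,\mathbb E[GF]. \tag{8}
$$

The contour closely encircles $[0,q]$. In the last expression $x=\theta_1p+\theta_2q$, and $\mathbb E$ is the Dirichlet average [13] over the simplex with weight $(\theta_1\theta_2)^{-3/4}(1-\theta_1-\theta_2)^{-1/2}$. The two forms agree because each assigns to $x^n$ the coefficient of $u^n$ in $[(1-pu)(1-qu)]^{-1/4}$.

Both sheets solve Eq. (5), since Eq. (7) can also be written as an integral over a locally fixed Pochhammer contour. The function $\hat Z$ is analytic and symmetric in $(p,q)$, with $\hat Z(0,0)=z_*$. Collapsing the contour gives $\hat Z(0,q)=Z(0,q)$.

On either sheet, let $U=2(q-p)z_q$ and $V=-2(q-p)z_p$. Their reciprocals are the derivatives of $\ln C$ along the two characteristics. Therefore

$$
-\frac{I_t}{C}=\frac12\Big(\frac1U+\frac1V\Big),\qquad \sqrt{12I}\,C_t=\frac12\Big(\frac1U-\frac1V\Big). \tag{9}
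$$

Overturning requires a fold of the hodograph map. We define the *fold distance* $z_{\rm sh}$ as the infimum of $z$ over two sets: outer points with $p<q$ and $\min(U,V)\le0$, and inner points with $\hat Z\ge z_*$ and $\min(\hat Z_p,\hat Z_q)\le0$. Below, $v=4C^3$ and $\zeta=z-z_*$.

**Theorem 1.** *We have $z_{\rm sh}>0$. For each $z_1<z_{\rm sh}$, Eqs. (4), (7) and (8) define a continuous weak solution of Eq. (2) on $0\le z\le z_1$, with $I$ even and $C$ odd.*

*(i) For $z<z_*$ the solution is $C^1$, with $I(0,z)=R^2$ and $I_t<0$ for $t>0$.*

*(ii) If $z_*<z_1$, then at $z=z_*$ we have $R^2-I\asymp|t|^{2/3}$ and $|C|\asymp|t|^{1/3}$ as $t\to0$. For $z>z_*$, $I$ and $v$ are $C^1$ apart from finite jumps of their gradients on two fronts $t=\pm t_f(z)$.*

*(iii) The functions $I-1$, $v$ and their gradients decay exponentially in $t$, uniformly in $z$, and $v_t$ is bounded. The quantity $b(z)=\sup_t|I_t/C|$ is locally bounded for $z\ne0,z_*$, and*

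$$
\begin{aligned}
b&\le z^{-1}+O(1),&\sup_t|I_t|&=O(1)&&(z\downarrow0),\\
b&\le(2\zeta)^{-1}+O(1),&\sup_t|I_t|&=O(\zeta^{-1/2})&&(\zeta\downarrow0).
\end{aligned} \tag{10}
$$

*Proof.* Let $\tilde Z$ be Eq. (7) with $J$ and $F$ replaced by 1, and form $\tilde U,\tilde V$ from it. Substitute $x=p+\theta(q-p)$. A bar will denote the mean with weight $[\theta(1-\theta)]^{-1/4}$, whose total mass is $\pi/K$. Angle brackets will denote the mean with this weight multiplied by $g$. Then

$$
\begin{gathered}
\tilde Z=\sqrt{\frac{q-p}{2k}}\;\bar g,\qquad \frac{\tilde V}{\tilde Z}=\big\langle1+(q-x)\chi g^2\big\rangle,\\
\frac{\tilde U}{\tilde Z}=\big\langle1-(x-p)\chi g^2\big\rangle=\Big\langle\frac px+2(x-p)\frac{G'}G\Big\rangle .
\end{gathered} \tag{11}
$$

Put $\mu=s/\rho$, so that $\mu\le\mu_0=(R-1)/(R+1)$. Writing $Z=J(\tilde Z-\Delta)$ gives

$$
U=J[\tilde U-2(q-p)\Delta_q]+3\mu Z,\qquad V=J[\tilde V+2(q-p)\Delta_p]-3\mu Z. \tag{12}
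$$

For $x\in[p,q]$ we have $0\le\eta\le\eta_m=\min\{\mu^2/(4-4\mu),\ \frac12-\frac1{4R}\}$. Thus $F$ is bounded below by a positive constant, and $Z\asymp\tilde Z$. Differentiating the series for $(1-F)W^{-1/4}$ at fixed $x$ gives

$$
0\le\frac\Delta{\tilde Z}\le\frac{\eta_m}{1-\eta_m},\qquad \frac{2(q-p)|\Delta_{p,q}|}{\tilde Z}\le\frac{2\mu^2}{1-\mu}\sum_{n\ge1}(n+n\mu-\tfrac14)\eta_m^{n-1}. \tag{13}
$$

Both bounds are $O(\mu^2)$. For $\mu\le0.06$ they are at most $\mu^2/3$ and $2\mu^2$, respectively.

We next examine the boundary of the triangle.

(a) *Small distances and tails.* Let $\chi_m=\max_{[p,q]}|\chi|$. By Eq. (11), $\max g^{-2}\ge(q-p)/(2k\tilde Z^2)$, while $g^{-2}$ varies by at most $\chi_m(q-p)$. If $\chi_m\tilde Z^2$ is small, $g$ is therefore nearly constant on $[p,q]$, and $\tilde U,\tilde V=\tilde Z[1+O(\chi_m\tilde Z^2)]$. Also $\mu=O(\tilde Z^2)$. Hence $U,V=z[1+O(z^2)]$ uniformly as $z\to0$. Likewise, $U,V=z[1+o(1)]$ as $p\to h$ with $z$ bounded.

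(b) *The two edges.* As $q\to h$ with $p$ bounded away from $h$, $Z\to\infty$, because $g\,dx\asymp dT$. As $p\to0$ with $q>0$, the functions $Z$ and $U$ extend continuously. In the same limit $V\to+\infty$, because $\chi g^2\sim1/x$.

(c) *The corner $q\to0$.* Here $\chi>0$, so $V\ge Z/2$. With $\omega=p/q$,

$$
Z=z_*\Omega(\omega)[1+O(q)],\qquad \Omega(\omega)=\frac1{\sqrt2\,\pi}\int_\omega^1\frac{du}{u^{1/2}[(u-\omega)(1-u)]^{1/4}} .
$$

Rescaling $x$ by $p$ shows that $\langle p/x\rangle\asymp\omega^{1/4}$. Equation (11) with $G=1$ reads $-2\omega(1-\omega)\Omega'/\Omega=\langle p/x\rangle$. Thus $\Omega$ decreases from 1 to 0, and $1-\Omega\asymp\omega^{1/4}$. For fixed $\omega\in(0,1)$, both $U$ and $V$ have positive limits.

If $\omega\to0$ as well, then $\langle x\rangle\sim q/4$. Equations (11)–(13) give

$$
U=[z_*+o(1)]\langle p/x\rangle+[2\beta+o(1)]q,\qquad \beta=z_*\Big(\frac{G'(0)}4+\frac3{4R}\Big)=\hat Z_q(0,0).
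$$

When $z_*<z_{\rm sh}$, we have $\beta>0$ by the definition of $z_{\rm sh}$. Since $V>0$, we also have $\zeta\le Z(0,q)-z_*=[\beta+o(1)]q$. Consequently, for small $q$ and $\omega$,

$$
U\ge\zeta,\qquad U\gtrsim C^2 . \tag{14}
$$

We can now invert the hodograph map. Near $p=q>0$, $Z$ is analytic in $(I,C)$ and equals $C/|I_0'|+O(C^3)$. Equation (4) therefore has a solution with $t=T(p)$ on $p=q$, which is the initial condition. It is

$$
t=T(p)+\int_p^q\lambda_+Z_q\,dq'=T(p)+\lambda_+Z-\int_p^qZ\,\partial_q\lambda_+\,dq'. \tag{15}
$$

The second form is continuous up to $p=0$ and tends to zero at the corner. On the inner sheet, symmetry gives $z_C=0$ at $C=0$, so we may take $t=0$ on $p=q$. The two definitions of $t$ then agree on $p=0$.

Fix $0<z<z_{\rm sh}$. For each $p>0$, $Z$ runs from 0 to $\infty$ as $q$ increases, and $Z_q>0$ wherever $Z<z_{\rm sh}$. The level set $Z=z$ is therefore a single graph $q(p)$, which increases because $Z_p<0$. Along it,

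$$
dt=(\lambda_+-\lambda_-)z_q\,dq , \tag{16}
$$

so $t$ increases strictly. By Eq. (15), $0\le t-T(p)=O(z)$, so $t\to\infty$ as $p\to h$.

The function $Z(0,q)$ starts at $z_*$ and increases whenever it is below $z_{\rm sh}$. For $z\le z_*$, the level curve thus starts at the corner and covers all $t>0$. For $z>z_*$, it starts at a point $(0,q_f)$ and covers $t\ge t_f$.

In the second case, follow $\hat Z=z$ from $(0,q_f)$. Since $\hat Z_p,\hat Z_q>0$, $p$ increases and $q$ decreases until $p=q$. By Eq. (16), $t$ decreases from $t_f$ to 0. Reflection in $t=0$ now gives a continuous, single-valued solution.

Statement (i) follows from Eq. (9), (a) and (c). At $z=z_*$, (c) gives $\omega^{1/4}=O(q)$ and hence $U\asymp q$. Equation (16) then yields $t\asymp q^{3/2}$, which is the cusp in (ii).

On the inner sheet, Eq. (9) becomes

$$
\frac{I_t}C=\frac{\hat Z_q-\hat Z_p}{4(q-p)\hat Z_p\hat Z_q},\qquad v_t=\frac1{2\rho}\Big(\frac1{\hat Z_p}+\frac1{\hat Z_q}\Big). \tag{17}
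$$

Both expressions are continuous up to $p=q$, by symmetry. On the outer sheet, $1/U$ and $1/V$ are continuous up to the fronts by (b). This completes (ii).

By (a)–(c) and compactness, $1/U$ and $1/V$ are bounded on the outer sheet except as $z\to0$ or $(q,\omega)\to(0,0)$. In those two limits, (a) and Eq. (14) give Eq. (10) and the bound on $v_t$. Exponential decay follows from $t=T(p)+O(z)$ and $C\lesssim z\max_{[p,q]}g^{-1}$. ∎

The cusp need not precede the first fold. Expanding Eq. (6) gives $\beta=z_*[7+2R^2I_0''''(0)/\kappa^2]/(16R)$, and $\beta<0$ forces $z_{\rm sh}<z_*$. We now determine the order of events for the Gaussian of [12] and all weaker ones.

**Theorem 2.** *Let $I_0=1+Ae^{-t^2}$ with $0<A\le\frac14$, so that $z_*=K[48A^2(1+A)]^{-1/4}$. With $\sigma=2e^{-3/2}(1+A)$,*

$$
1.04\,z_*<\frac{z_*}{\sqrt\sigma\,(1+5\mu_0)}\le z_{\rm sh}<3z_* . \tag{18}
$$

*For $z\le z_*$ the intensity has a single maximum. For $z_*<z<z_{\rm sh}$ it has exactly two, at $\pm t_f(z)$, separated by a minimum at $t=0$. At $z_{\rm sh}$, $I_t$ and $C_t$ diverge to $-\infty$ at a point with $t>0$ and $C>0$.*

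*Proof.* Here $h<0.119$ and $\mu_0<0.0558$. Put $y=(R^2-r^2)/A$ and $\Lambda=-y^{-1}\ln(1-y)=\sum_{n\ge0}y^n/(n+1)$. Equation (6) gives

$$
G^2=\frac{2R}{R+r}\Big(\frac rR\Big)^3e^{2\ell(y)},\qquad \ell=-\ln(1-y)-\tfrac12\ln\Lambda .
$$

The series shows that $\Lambda\ge1$, $0\le\Lambda'\le(1-y)^{-1}$ and $\Lambda''\le(1-y)^{-2}$. Hence $\frac12\le(1-y)\ell'\le1$ and $(1-y)^2\ell''\ge\frac12$. Using $y_x=2r/A$ and $y_{xx}=-2/A$, we obtain

$$
(\ln G)'\ge\frac1A-\frac32>0,\qquad (\ln G)''\ge\frac2{A^2}-\frac2A-\frac32>22,\qquad 1\le G\le\frac1{1-y}. \tag{19}
$$

Thus $\tilde U>0$ by Eq. (11). Since $J\ge(1+\mu)^{3/2}$, Eqs. (12) and (13) give

$$
Z\ge(1+1.4\mu)\tilde Z,\qquad U\ge J\tilde U>0,\qquad \tilde V-3.12\mu\tilde Z\le V/J\le\tilde V. \tag{20}
$$

On the inner sheet, $|\eta|<0.004$, $|\eta_{p,q}|<0.032$, $|\eta_x|<0.064$ and $|\eta_{xx}|<0.63$. At fixed $\theta_1,\theta_2$, the derivatives of $\ln F$ in $p$ and $q$ are therefore below $0.1$ in modulus. Those of $\ln J$ exceed $0.6$, and those of $\ln G$ are nonnegative. So $\hat Z_p,\hat Z_q>0$ everywhere, and only the outer function $V$ can produce a fold.

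For the lower bound in Eq. (18), we compare gradients along characteristics, in the spirit of Lax [14]. The reduced integral satisfies $4(q-p)\tilde Z_{pq}=\tilde Z_q-\tilde Z_p$. Where $\tilde V>0$, this gives

$$
\frac{d\tilde U}{d\tilde Z}\Big|_q=\frac{3\tilde U}{2\tilde V}-\frac12,\qquad \frac{d\tilde V}{d\tilde Z}\Big|_p=\frac{3\tilde V}{2\tilde U}-\frac12 .
$$

For $Y=\sqrt{\sigma k}\,\tilde Z<K$, define the positive functions

$$
B_\pm(\tilde Z)=\frac{S(Y)}{\sqrt{\sigma k}\,[S'(Y)\mp S(Y)^2]}=\tilde Z\pm\sigma k\tilde Z^3+O(\tilde Z^5).
$$

Since $S''=2S^3$, they satisfy $B_\pm'=3B_\pm/(2B_\mp)-\frac12$.

We claim that $\tilde U<B_+$ and $\tilde V>B_-$ whenever $p>0$ and $0<Y<K$. Near $p=q$, Eq. (11) gives $\tilde U=\tilde Z-k\chi\tilde Z^3+O(\tilde Z^5)$ and $\tilde V=\tilde Z+k\chi\tilde Z^3+O(\tilde Z^5)$. Moreover, $I_0''\le4Ae^{-3/2}$ implies $\chi>-\sigma$. So the claim holds there.

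Suppose it fails in a triangle $0<p_0\le p\le q\le q_0<h$, and choose a failing point with least $\tilde Z$. Since $\tilde U>0$, this point is a limit of points where the claim holds, so $\tilde V\ge B_->0$ there. Both characteristics therefore reach it from smaller $\tilde Z$. Along them, the positive gaps $B_+-\tilde U$ and $\tilde V-B_-$ have derivatives

$$
\frac32\Big(\frac{B_+}{B_-}-\frac{\tilde U}{\tilde V}\Big)>0,\qquad \frac32\Big(\frac{\tilde V}{\tilde U}-\frac{B_-}{B_+}\Big)>0 .
$$

Neither gap can close, which proves the claim.

It follows that $\tilde V/\tilde Z>\Phi(Y)=(YS'/S+YS)^{-1}$. The function $\Phi$ decreases, because $S$ has nonnegative Taylor coefficients.

Now suppose $Z\le z_*/[\sqrt\sigma(1+5\mu_0)]$. By Eq. (20), $Y\le Y_0=K/(1+6.4\mu)$. The substitution $u\to1/u$ in Eq. (3) gives $S(Y_0)=1/u_0$ with $u_0=S(K-Y_0)$. Since $K-Y_0=6.4\mu Y_0<\frac12$ and $1\le S'\le1+S^2$, we have $6.4\mu Y_0\le u_0\le\tan\frac12$. Therefore

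$$
\Phi(Y)\ge\Phi(Y_0)=\frac{u_0}{Y_0\big(1+\sqrt{1+u_0^4}\big)}\ge\frac{6.4\mu}{2.045}>3.12\mu .
$$

Equation (20) gives $V>0$. This proves the lower bound, and $\sqrt\sigma(1+5\mu_0)<0.956$ gives its numerical form.

For the upper bound, choose $p$ at $y=\frac12$. For $t^2\ge\ln2$ we have $4I_0I_0''>3I_0'^2$, so $g$ increases on $[p,h)$. Integration by parts in $\theta$ then gives

$$
\sqrt{\frac{2k}{q-p}}\,\tilde V=\bar g-2\,\overline{(1-\theta)g_\theta}\le\bar g-\tfrac32[\bar g-g(p)].
$$

Since $\bar g\to\infty$ as $q\to h$, some $q$ has $\bar g=3g(p)$, and there $V\le0$. With $G(p)\le2$ and $(h-p)/p\le1.06$,

$$
z_{\rm sh}\le Z\le6R^{3/2}\sqrt{1.06/(2k)}<3z_* .
$$

By (a)–(c), the infimum defining $z_{\rm sh}$ is attained inside the triangle. At that point $V=0<U$, so it is approached from smaller $z$ with $V\downarrow0$. Equation (9) gives the stated divergence.

It remains to prove splitting. Put $H=GF$. Differentiating Eq. (8) and integrating by parts on the simplex gives

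$$
\hat Z_q-\hat Z_p=z_*J(q-p)\,\mathbb E\Big[4\theta_1\theta_2H_{xx}+\frac{GF'}{4r\rho}\Big].
$$

The bounds on $\eta$ imply $F>0.99$, $|(\ln F)_{xx}|<1$ and $|F'|/(4r\rho)<0.26F$. By Eq. (19), $H_{xx}\ge21H>20$. Also $\mathbb E[4\theta_1\theta_2]=\frac18$, and $\mathbb EH\le\hat Z/z_*<3$ for $z<z_{\rm sh}$. The average therefore exceeds $2.5-0.78>0$.

Equation (17) now gives $I_t>0$ on $0<t<t_f$, while Eq. (9) gives $I_t<0$ throughout the outer sheet. ∎

Having followed the hydrodynamics past the cusp, we return to the full equation. Dispersion could in principle generate a DSW at the cusp and invalidate the continuation. The next result excludes this for every pulse covered by Theorem 1.

**Theorem 3.** *For every $z_1<z_{\rm sh}$ and $L>0$, the solution of Eq. (1) satisfies*

$$
\lim_{\varepsilon\to0}\ \sup_{0\le z\le z_1}\Big(\big\||\psi|^2-I\big\|_{L^2(\mathbb R)}+\big\|(-i\varepsilon\partial_t-C)\psi\big\|_{L^2(-L,L)}\Big)=0 .
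$$

The proof combines modulated energy [15,16], moments of Wigner type [17] and weak–strong uniqueness [18]. The usual Gronwall step is unavailable, because the bounds on $b$ in Eq. (10) are not integrable. We handle this with a second, sublinear estimate.

*Proof.* Equation (1) is locally well posed for $e^{iz/\varepsilon}\psi-1\in H^2(\mathbb R)$. It conserves

$$
\mathcal H=\int\Big[\varepsilon^4|\psi_{tt}|^2+\tfrac12(|\psi|^2-1)^2\Big]dt ,
$$

and the $L^2$ norm of $e^{iz/\varepsilon}\psi-1$ grows at most linearly. The solution is therefore global.

With $D=-i\varepsilon\partial_t$, define

$$
m_0=|\psi|^2,\quad m_1=\operatorname{Re}\bar\psi D\psi,\quad m_2=|D\psi|^2,\quad m_3=\operatorname{Re}\overline{D\psi}\,D^2\psi,\quad m_4=|D^2\psi|^2 .
$$

Direct differentiation gives, in distributions,

$$
\begin{aligned}
&\partial_zm_0+\partial_t\big(4m_3-2\varepsilon^2\partial_t^2m_1\big)=0,\\
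&\partial_zm_1+\partial_t\big(4m_4+\tfrac12m_0^2-3\varepsilon^2\partial_t^2m_2+\tfrac12\varepsilon^4\partial_t^4m_0\big)=0 .
\end{aligned} \tag{21}
$$

Energy conservation and interpolation bound the $L^1$ norms of $m_j$ and $m_0^2$ on unit $t$-intervals, uniformly in $\varepsilon$, $z$ and the interval. Along a subsequence, $m_j$ and $(m_0-I)^2$ thus converge weakly to measures $M_j(z)\,dz$ and $\mathcal D(z)\,dz$, with $\mathcal D\ge0$. By Eq. (21), the weak convergence of $m_0$ and $m_1$ is uniform in $z$.

For a polynomial $\Pi(\xi)=\sum_{j\le4}\Pi_j\xi^j$, write $[\Pi]=\sum\Pi_jM_j$. Since $\operatorname{Re}\bar\psi D^2\psi=m_2-\frac12\varepsilon^2\partial_t^2m_0$, we have $|f(D)\psi|^2\rightharpoonup[f^2]$ for every real quadratic $f$. A nonnegative quartic is a sum of such squares, so $\Pi\ge0$ implies $[\Pi]\ge0$. Taking densities with respect to a common measure extends this to coefficients that depend on $(t,z)$.

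With $\delta=\xi-C$, define

$$
\begin{aligned}
P&=\xi^4-v\xi+3C^4=\delta^2(6C^2+4C\delta+\delta^2),\\
P_1&=\delta(4\xi^3-v)=4\delta^2(3C^2+3C\delta+\delta^2),\\
P_2&=4\xi^3-v-12C^2\delta=4\delta^2(3C+\delta).
\end{aligned}
$$

Checking discriminants gives $P\asymp\delta^2(C^2+\delta^2)$ and the first two inequalities below. The third follows from $|P_2|\lesssim P^{3/4}$:

$$
0\le P_1\le6P,\qquad |CP_2|\le3P,\qquad |P_2|\lesssim P/\nu+\nu^3\quad(\nu>0). \tag{22}
$$

Put $w=I-1-3C^4$. The modulated energy is

$$
\begin{aligned}
E^\varepsilon&=\int\big[m_4-vm_1+3C^4m_0+\tfrac12(m_0-I)^2\big]dt\\
&=\mathcal H-\int(vm_1+wm_0)\,dt+\tfrac12\int(I^2-1)\,dt .
\end{aligned}
$$

The functions $v$ and $w$ are continuous and decay exponentially. By the second line, $E^\varepsilon$ converges uniformly to a continuous function $\mathcal E(z)$, with $\mathcal E(0)=0$. By the first line and lower semicontinuity, $\int([P]+\frac12\mathcal D)\le\mathcal E$ for almost every $z$.

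Away from $z=0$ and $z=z_*$, test the limits of Eq. (21) with $w$ and $v$. Use $I_z=-(Iv)_t$, $v_z=-vv_t-12C^2I_t$, $dw=dI-C\,dv$ and $\int II_z=-\frac12\int I^2v_t$. The result is

$$
\mathcal E'=-\int v_t\big([P_1]+\tfrac12\mathcal D\big)-\int I_t\,[P_2]. \tag{23}
$$

To justify this across the fronts, mollify $v$ and $w$ with a radial kernel. Their gradients converge boundedly and pointwise, and on a front the limit is the mean of the two one-sided values. The relations and bounds we use are linear in the gradients with continuous coefficients, so they also hold for these means.

Write $|I_t|\le N(z)e^{-c_0|t|}$. Inserting Eq. (22) into Eq. (23), and optimizing in $\nu$, gives two estimates:

$$
\mathcal E'\le c\,\mathcal E+cN\mathcal E^{3/4},\qquad \mathcal E'\le(c+3b)\,\mathcal E . \tag{24}
$$

Near $z=0$, $N$ is bounded, so the first estimate gives $\mathcal E=O(z^4)$. By Eq. (10) and the second estimate, $z^{-3}e^{-c'z}\mathcal E$ is nonincreasing for some $c'$. It tends to zero as $z\downarrow0$, so it vanishes. Gronwall's inequality and continuity then give $\mathcal E=0$ up to $\min(z_*,z_1)$.

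Just beyond $z_*$, $N=O(\zeta^{-1/2})$, so the first estimate gives $\mathcal E=O(\zeta^2)$. The second shows that $\zeta^{-3/2}e^{-c'\zeta}\mathcal E$ is nonincreasing, so this quantity also vanishes. Hence $\mathcal E=0$ on $[0,z_1]$. As the subsequence was arbitrary, $E^\varepsilon\to0$ uniformly.

Finally, take any convergent sequence of distances $z_\varepsilon$ and apply the same compactness and positivity argument to those slices. It gives

$$
\liminf\int(m_4-vm_1+3C^4m_0)\,dt\ge\int[P]\ge0 .
$$

Since $E^\varepsilon\to0$, both $\|m_0-I\|_{L^2}\to0$ and $[P]=0$. The inequality $\delta^2\le\nu+3P/\nu$ then gives $[\delta^2]=0$. This measure is the weak limit of $|(D-C)\psi|^2$, which completes the proof. ∎

Theorems 2 and 3 together describe a wide Gaussian pulse. It keeps its peak intensity up to $z_*$, passes through a cusp, and separates into two humps. No region of finite-amplitude oscillations appears before its flanks overturn at $z_{\rm sh}$. The input of [12] has $A=\frac14$ and $\varepsilon^2=10^{-3}$, so the dispersionless splitting distance is $z_*/\varepsilon\approx42.1$ in the units used there. As $A\to0$, both distances scale as $A^{-1/2}$, and the lower bound for $z_{\rm sh}/z_*$ tends to about $1.5$.

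The solution also revises the proposed mechanism. The self-advection term $4C^3C_t$ does not contribute to Eq. (3). For these Gaussians, the ratio of $4C^3$ to the other part of the characteristic speed, $\sqrt{12I}\,C$, is $4\mu/3<0.075$ everywhere. The characteristic speeds are thus dominated by the coupling between chirp and intensity.

Three questions remain open: the rate of convergence in Theorem 3, the order of events for Gaussians with $A>\frac14$, and the structure of the wave beyond $z_{\rm sh}$.

## Disclosures

There are no competing interests to report.

## Data availability

This work is analytical and uses no simulations or experimental data.
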